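\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\LARGE \bf Light-cone QCD sum rules to all twists for the $\Xi$ baryon electromagnetic form factors and the semileptonic decay $\Xi_c\rightarrow\Xi e^+\nu_e$}

\vspace{1.5cm}
{\bf Abstract\\[10pt]}
\parbox[t]{\textwidth}{The tree-level light-cone sum rules for the $\Xi$ electromagnetic form factors and for the $\Xi_c\rightarrow\Xi$ transition are summed to all twists and to all orders in the $\Xi$ mass $M$. The result holds for arbitrary distribution amplitudes, with the gluon field strength and the light quark masses neglected. The most complete earlier treatment stops at first order in $M^2/Q^2$. The remaining terms increase the magnitude of the $\Xi^-$ form factors by roughly $40$--$55\%$ at $Q^2=1$--$4\;\mbox{GeV}^2$. The summed expressions obey the Ward identity and reproduce the electric charge exactly. Their limit $Q^2\rightarrow0$ gives the estimates $\mu_{\Xi^0}=-1.39\,\mu_N$ and $\mu_{\Xi^-}=-0.95\,\mu_N$ without a fit. For $\Xi_c\rightarrow\Xi$ a single distribution amplitude determines all twists, and three form factor ratios at $q^2=0$ agree with lattice QCD within $20\%$. We do not improve on the precision of the lattice result for the width.}
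\end{center}
\end{titlepage}

\section{Introduction}\label{sec1}

The mass of the light baryon is a major source of uncertainty in the light-cone QCD sum rule method. It enters through distribution amplitudes (DAs) of increasing twist and through terms off the light cone. For the $\Xi$ baryon it is not a small parameter, since $M^2=1.74\;\mbox{GeV}^2$ is comparable to the momentum transfers of interest and to $m_c^2$. Liu and Huang \cite{LH} derived sum rules for the $\Xi$ electromagnetic form factors and for $\Xi_c\rightarrow\Xi e^+\nu_e$ from DAs up to twist six, taken on the light cone, and estimated the magnetic moments by a dipole fit. Later sum rules with $\Xi$ DAs \cite{Aliev} also use a truncated expansion.

The most complete treatment known to us is that of Anikin, Braun and Offen for the nucleon \cite{ABO}, which builds on Refs.~\cite{BLW}. It contains the Wandzura--Wilczek parts of the twist-four and twist-five DAs \cite{BMR}, radiative corrections, and all terms of order $M^2/Q^2$. Terms of order $M^4/Q^4$ are dropped. For heavy-to-light transitions the standard expansion contains twists three to six and the first correction off the light cone \cite{KKMW}.

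In this paper we remove the truncation. We work at tree level and set to zero the gluon field strength and the $u,d,s$ masses in propagators and equations of motion. No other term of the correlation functions is dropped. The point is that only one quark leaves the origin, so that its Dirac equation can be solved in terms of a few functions of one variable. Related ideas are known in other settings: target mass corrections in deep inelastic scattering \cite{Nachtmann}, on-shell wave functions of heavy hadrons \cite{onshell}, and all-order kinematic corrections to Compton scattering and to baryon quasi-DAs \cite{kin}. To our knowledge the summation has not been carried out for sum rules with light baryon DAs.

The advance is therefore in the sum rules themselves. The measured magnetic moments \cite{PDG} and the lattice width $\Gamma(\Xi_c^0\rightarrow\Xi^-e^+\nu_e)/|V_{cs}|^2=0.2515(73)\;\mbox{ps}^{-1}$ \cite{FM} remain more precise than our estimates.

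Section \ref{sec2} derives the electromagnetic sum rules and their limit at $Q^2=0$. Section \ref{sec3} treats the semileptonic transition and closes with a summary.

\section{Electromagnetic form factors of the $\Xi$ baryons}\label{sec2}

With $q=P-P'$ and $Q^2=-q^2$, the Dirac and Pauli form factors are defined by
\begin{equation}
\langle\Xi(P')|j_\mu^{em}|\Xi(P)\rangle=\bar N(P')\Big[\gamma_\mu F_1-i\frac{\sigma_{\mu\nu}q^\nu}{2M}F_2\Big]N(P),
\end{equation}
and $G_M=F_1+F_2$. We denote the non-strange quark by $l=u,d$, suppress the color tensor, and write $\bar x=1-x$. Formulas are given in units $M=1$ unless $M$ is displayed.

\subsection{Light-cone sum rules to all twists}\label{sec21}

We start from the correlation function
\begin{equation}
T_\mu=i\int d^4y\,e^{iq\cdot y}\langle0|T\{\eta(0)j^{em}_\mu(y)\}|\Xi(P)\rangle,\qquad
\eta=(s^TC\gamma_\nu s)\gamma_5\gamma^\nu l,
\end{equation}
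where $\langle0|\eta|\Xi\rangle=\lambda_1MN$. For a vector $z$ with $z^2=z\cdot q=0$,
\begin{equation}
z^\mu T_\mu=\big[2(P\cdot z)A+(P\cdot z)\slashed q\,B+\slashed z\,C+\slashed z\slashed q\,D\big]N.\label{dec}
\end{equation}
The $\Xi$ pole $1/(M^2-P'^2)$ appears in $A$, $B$ and $D$ with residues $\lambda_1F_1$, $\lambda_1F_2$ and $\lambda_1G_M$.

\paragraph{Matrix elements off the light cone.}
By a Fierz transformation, each chiral component of $\eta$ has the form $(\psi_1\psi_2)\psi_3$. Here $\psi_1=s$ and $\psi_2=l$ have equal chirality and form a scalar, while $\psi_3=s$ has the opposite chirality. Contraction with the current moves one of these fields to the point $y$.

Moving $\psi_3$ gives an operator $S(y)$, a local scalar diquark times a quark. Moving $\psi_2$ gives $\gamma^\nu J^l_\nu(y)$, where
\begin{equation}
J^l_\nu(y)=-(s^TC\gamma_\nu s)(0)\,\gamma_5l(y).
\end{equation}
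Moving $\psi_1$ gives $\gamma^\nu J^s_\nu(y)$, where $J^s_\nu$ is minus $J^l_\nu$ with $\psi_1$ and $\psi_2$ interchanged. Both chirality assignments are summed, so that $S(0)=\gamma^\nu J^i_\nu(0)=\eta$ for $i=l,s$.

For any lightlike $z$ we define five DAs by
\begin{align}
\slashed z\langle0|S(z)|\Xi\rangle&=\int_0^1dx\,e^{-ixP\cdot z}\,W(x)\,\slashed zN,\nonumber\\
\slashed z\langle0|J^i_\nu(z)|\Xi\rangle&=\int_0^1dx\,e^{-ixP\cdot z}\,\slashed z\Big[P_\nu V_1^i(x)-\frac12\gamma_\nu V_3^i(x)+z_\nu(\ldots)\Big]N.\label{DA}
\end{align}
These are the usual twist-three and twist-four DAs \cite{BFMS}, or linear combinations of them, integrated over the spectator momenta. At every order of the conformal expansion, $V_1^i$ is $x\bar x^3$ times a polynomial, and $V_3^i$ and $W$ are $x\bar x^2$ times polynomials.

In our approximation the displaced quark obeys the free Dirac equation and the vector diquark is conserved:
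\begin{equation}
\slashed\partial\langle0|S|\Xi\rangle=0,\qquad\slashed\partial\langle0|J^i_\nu|\Xi\rangle=0,\qquad(\partial+iP)^\nu\langle0|J^i_\nu|\Xi\rangle=0.\label{eom}
\end{equation}
These equations and the five DAs fix every Taylor coefficient in $y$. Indeed, the coefficients of a solution of the Dirac equation are totally symmetric in their two-component spinor indices. They are therefore determined by the projection with $\slashed z$ at $y=z$, which proves the claim for $S$.

For $J_\nu$, Eq.~(\ref{DA}) leaves three coefficients at each order $n\ge1$. A basis is given by the averages over the direction of $k=(1,\mathbf n)/2$, in the rest frame, of
\[
(k\cdot y)^n\,\slashed k\,(c_1\gamma_\nu+c_2P_\nu+c_3k_\nu)N .
\]
Only the $c_2$ term has a divergence, so the last equation in (\ref{eom}) fixes $c_2$ from the preceding order. The $n$th moments of $V_1$ and $V_3$ then fix $2(n+3)c_1+(n+2)c_3$ and $2(n+3)c_1+c_3$, which are independent. At $n=0$ there are only two coefficients, given by the integrals of $V_1$ and $V_3$.

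It thus suffices to construct one solution. Put $k=\frac12(1-t)(1,\mathbf n)$ and $p=P-k$, so that $p^2=t$, and define
\begin{equation}
\langle F\rangle=\int_0^12(1-t)\,dt\int\frac{d\Omega_{\mathbf n}}{4\pi}\,F .
\end{equation}
For arbitrary functions $\phi(t)$, $a_i(t)$ and $b_i(t)$, Eqs.~(\ref{eom}) are solved by
\begin{align}
\langle0|S(y)|\Xi\rangle&=\tfrac12\big\langle e^{-ik\cdot y}\phi\,\slashed k\big\rangle N,\nonumber\\
\langle0|J^i_\nu(y)|\Xi\rangle&=\big\langle e^{-ik\cdot y}\slashed k\,(U_ip_\nu-ta_i\gamma_\nu-tb_iP_\nu)\big\rangle N,\label{sol}
\end{align}
where $U_i=a_i+\frac12(1+t)b_i$. This follows from $k^2=0$, $\slashed k\slashed pN=\slashed kN$ and $2p\cdot P=1+t$.

In terms of $x=k\cdot z/P\cdot z$ the measure is $2\,dx\,dt$ on $0\le t\le\bar x$, and the squared transverse momentum is $x(\bar x-t)$. With $\tau=\bar x$, and omitting the index $i$, comparison with Eq.~(\ref{DA}) gives
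\begin{align}
\frac Wx&=\int_0^\tau dt\,\phi,\nonumber\\
v_1\equiv\frac{V_1}{2x}&=\int_0^\tau dt\,[\tau U-t(2a+b)],\nonumber\\
v_3\equiv-\frac{V_3}{2x}&=\int_0^\tau dt\,[(\tau-t)U+2ta].
\end{align}
Let $Y=\int_0^\tau U\,dt$, and let a prime denote $d/d\tau$. Then $v_1'=Y+\tau(U-2a-b)$ and $v_3'=Y+2\tau a$. Eliminating $a$ and $b$, we find
\[
\tau(1-\tau)Y'=(1+2\tau)Y-\tau v_3'-(1+\tau)v_1' .
\]
The solution regular at $\tau=1$ is
\begin{gather}
Y(\tau)=\frac{\tau}{(1-\tau)^3}\int_\tau^1\frac{(1-t)^2}{t^2}\big[t\,v_3'(t)+(1+t)v_1'(t)\big]dt,\nonumber\\
U=Y',\qquad a=\frac{v_3'-Y}{2\tau},\qquad b=\frac{2(U-a)}{1+\tau},\qquad\phi=\Big(\frac Wx\Big)'.\label{inv}
\end{gather}
Equations (\ref{sol}) and (\ref{inv}) replace all DAs of twist five and six and all terms off the light cone.

Inserting the quark propagator, with $k'=k-q$, we obtain
\begin{equation}
z^\mu T_\mu=\Big\langle\frac{1}{-k'^2}\Big[\frac{e_s}2\phi X+\sum_{i=l,s}e_i\big(U_i\slashed pX+2ta_i\tilde X-tb_i\slashed PX\big)\Big]\Big\rangle N,\label{T}
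\end{equation}
where $X=\slashed k'\slashed z\slashed k$ and $\tilde X=\slashed k\slashed z\slashed k'$. Replacing $z$ by $q$ and using $\slashed k'\slashed q\slashed k=-k'^2\slashed k$ gives $q^\mu T_\mu=(2e_s+e_l)\lambda_1N$. This is the exact Ward identity.

\paragraph{Spectral densities.}
For use in Section \ref{sec3} we give the propagating quark a mass $m$, so that $X=(\slashed k'+m)\slashed z\slashed k$. We set
\begin{equation}
\Delta=m^2+Q^2,\qquad\nu=P\cdot q=\tfrac12(1-Q^2-s),\qquad R=\sqrt{\nu^2+Q^2},
\end{equation}
where $s=P'^2$. The denominator is $m^2-k'^2=\Delta+(1-t)(\nu-R\cos\theta)$. For $Q^2\ge0$ it vanishes only at real $s$, and only if $1-t\ge\Delta/(R-\nu)$.

From now on $x$ denotes this lower limit, $x=\Delta/(R-\nu)$. It plays the role of a Nachtmann variable, and
\begin{equation}
R=\frac{\Delta^2+Q^2x^2}{2\Delta x},\qquad s(x)=M^2-Q^2+\frac\Delta x-\frac{xM^2Q^2}{\Delta},\qquad ds=-\frac{2R}x\,dx.\label{sx}
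\end{equation}
The angular integration gives $\langle F\,\delta(m^2-k'^2)\rangle=R^{-1}\int_0^{\bar x}dt\,\bar F$, where the bar is the azimuthal average on the cut.

On the cut $k=\alpha P+\beta q+k_T$, with $k_T^2=-\kappa^2$ and
\begin{equation}
\alpha=\frac{Q^2(1-t)-\Delta\nu}{2R^2},\qquad\beta=\frac{\Delta+\nu(1-t)}{2R^2},\qquad\kappa^2=\frac{\alpha(1-t)-\beta\Delta}{2}.
\end{equation}
We have $X=2(k\cdot z)\slashed k+\slashed z\slashed q\slashed k+m\slashed z\slashed k$. The projection of $z$ on the plane of $P$ and $q$ is $z_\parallel=(P\cdot z)(Q^2P+\nu q)/R^2$, and $2(k_T\cdot z)\slashed k_T$ averages to $-\kappa^2(\slashed z-\slashed z_\parallel)$. The coefficients of $X$ in the basis (\ref{dec}) are therefore
\begin{align}
A[X]&=\alpha^2+\frac{\kappa^2Q^2}{2R^2},&B[X]&=2\alpha\beta+\frac{\kappa^2\nu}{R^2},\nonumber\\
C[X]&=m\alpha-\kappa^2-\beta Q^2,&D[X]&=\alpha+m\beta.\label{KX}
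\end{align}

Now let $m=0$ and $u=1+(\bar x-t)/R$. Then
\begin{gather}
\alpha=\frac{Q^2u}{2R},\qquad\kappa^2=\frac{Q^2(u^2-1)}4,\qquad A[X]=\frac{Q^4(3u^2-1)}{8R^2},\nonumber\\
B[X]=\alpha+\frac{2\nu A[X]}{Q^2},\qquad C[X]=-\frac{Q^2(u^2+1)}4-\nu\alpha .
\end{gather}
On the cut, $\tilde X=2(k\cdot z)(2\slashed k-\slashed q)-Q^2\slashed z-X$ and $\slashed pX=(\slashed P-\slashed q)X$. Left multiplication acts on $(A,B,C,D)$ as
\begin{align*}
\slashed q&:\quad(-Q^2B/2,\ 2A,\ Q^2D,\ -C),\\
\slashed P&:\quad(A+\nu B+C,\ 2D-B,\ -C-2\nu D,\ D).
\end{align*}
This gives the remaining coefficients:
\begin{equation}
\begin{array}{c|ccc}
&A&B&D\\\hline
\tilde X&A[X]&B[X]-2\alpha&-\alpha\\
\slashed PX&2\kappa^2-A[X]&2\alpha-B[X]&\alpha\\
\slashed pX&2\kappa^2-(1-\nu)A[X]+Q^2\alpha/2\quad&2\alpha-B[X]-2A[X]\quad&\alpha+C[X]
\end{array}\label{Krest}
\end{equation}

We make the Borel transformation and subtract the continuum above $s_0=s(x_0)$ by the usual duality assumption. With $E(x)=e^{(M^2-s(x))/M_B^2}$, the sum rules to all twists are
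\begin{equation}
\lambda_1F=\int_{x_0}^1\frac{2dx}xE\int_0^{\bar x}dt\Big[\frac{e_s}2\phi K[X]+\sum_{i=l,s}e_i\big(U_iK[\slashed pX]+2ta_iK[\tilde X]-tb_iK[\slashed PX]\big)\Big],\label{main}
\end{equation}
where $K=A,B,D$ for $F=F_1,F_2,G_M$. They hold for arbitrary DAs.

\paragraph{Lowest conformal order.}
The lowest-order DAs, including their Wandzura--Wilczek parts \cite{BMR,ABO}, integrate to
\begin{equation}
W=12\lambda_1x\bar x^2,\qquad V_1^i=20f_ix\bar x^3,\qquad V_3^i=x\bar x^2\Big[\frac{10}3f_i(1+2x)-6\lambda_1\Big].\label{asy}
\end{equation}
Here $f_l=-f_s=f$ is the twist-three coupling. The sign changes because the twist-three operator is symmetric in $\psi_1$ and $\psi_2$, whereas $\eta$ is antisymmetric. Equation (\ref{inv}) yields
\begin{equation}
\phi=24\lambda_1t,\qquad a_i=2\lambda_1-10f_i,\qquad b_i=40f_i,\qquad U_i=2\lambda_1+10f_i(1+2t).
\end{equation}
Introduce
\begin{equation}
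\omega=\frac{Q^2}{Q^2+x^2M^2},\qquad h=\frac{2\bar x(1-\omega)}x,
\end{equation}
and
\begin{align}
H_1&=4\omega\bar x^2(3+h),&H_2&=3x\omega^2\bar x^2(2+h)^2,\nonumber\\
H_3&=\omega\bar x^3(4+h),&H_4&=x\omega^2\bar x^3(20+15h+3h^2).
\end{align}
Since $t=R(1+h-u)$, $1-\nu=R(1+h)$ and $Q^2/R=2x\omega$, the inner integrals in Eq.~(\ref{main}) are integrals of polynomials over $1\le u\le1+h$. With $\{F\}=(2/x)\int_0^{\bar x}F\,dt$, they are
\begin{align}
\{tA[X]\}&=\frac{H_2}{12},&\{t\alpha\}&=\frac{H_1}{12},\nonumber\\
\{A[\slashed pX]\}&=\frac{H_1-2H_2}6,&\{D[\slashed pX]\}&=\frac{H_1}6,\nonumber\\
\{tA[\slashed pX]\}&=\frac{2H_3-H_4}{12},&\{tD[\slashed pX]\}&=\frac{H_3}4,\nonumber\\
\{tA[\slashed PX]\}&=\frac{2H_3-H_2}{12}.
\end{align}
Writing $I_n=\int_{x_0}^1EH_n\,dx$ and $r=f/\lambda_1$, we arrive at
\begin{align}
F_1&=e_sI_2+\frac{e_s+e_l}3(I_1-I_2)+\frac53r(e_l-e_s)(I_1-I_2-2I_3-I_4),\nonumber\\
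G_M&=e_sI_1+5r(e_l-e_s)I_3.\label{closed}
\end{align}

There are two checks against earlier work. First, for $M\rightarrow0$ we have $\omega=1$ and $h=0$. The $e_l$ part of the $F_1$ integrand becomes $4\bar x^3+\frac{20}3r\bar x^3(1-5x)$, and the structure $B$ gives the integrand $40r(e_l-e_s)\bar x^3$ for $F_2$. Both agree with the known sum rules \cite{LH,BLW} in this limit, when those are evaluated with the same DAs. Second, the terms without $r$ have the form of the three-quark double spectral densities of Nesterenko and Radyushkin \cite{NR}, with one invariant mass fixed at $M^2$.

Finally, let $Q^2\rightarrow0$. The integrals are then dominated by $x\sim Q/M$, where $E\rightarrow1$, $\bar x\rightarrow1$ and $\omega h\,dx\rightarrow|d\omega|$, while $x_0=O(Q^2)$. Thus $H_1dx\rightarrow4|d\omega|$ and $H_3dx\rightarrow|d\omega|$, and both $H_2dx$ and $H_4dx$ tend to $6\omega(1-\omega)|d\omega|$. Hence $(I_1,I_2,I_3,I_4)\rightarrow(4,1,1,1)$, and
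\begin{equation}
F_1(0)=2e_s+e_l,\qquad G_M(0)=4e_s+5\frac f{\lambda_1}(e_l-e_s),\label{mu}
\end{equation}
for every $M_B^2$ and every $s_0>M^2$. The spectral density collapses onto the $\Xi$ pole, whereas in the sum rules of Ref.~\cite{LH} it stays spread over an interval. The term $4e_s$ is the familiar leading sum rule value \cite{NR,IS}.

\subsection{Numerical analysis}

We use the lattice couplings at the scale $2\;\mbox{GeV}$ \cite{RQCD},
\begin{equation}
(f,\lambda_1,\lambda_2)=(6.15,\,-50.2,\,101.4)\times10^{-3}\;\mbox{GeV}^2,
\end{equation}
and $M=1.318\;\mbox{GeV}$. As in Ref.~\cite{LH}, $s_0=2.9\;\mbox{GeV}^2$ and $M_B^2=3\;\mbox{GeV}^2$. The integrals, evaluated by Simpson's rule, and the form factors are listed in Table \ref{table1}. A shift of $s_0$ by $0.1\;\mbox{GeV}^2$ changes the $\Xi^-$ form factors by about $5\%$.

To measure the effect of the summation, we apply the truncation of Ref.~\cite{ABO}. That is, we expand the spectral densities to first order in $\epsilon=M^2/Q^2$ at fixed $s$. With $\xi=Q^2/(s+Q^2)$, this gives
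\begin{align}
H_1dx&\rightarrow12\bar\xi^2\big[1+\epsilon\xi(8-20\xi)/3\big]d\xi,\nonumber\\
H_2dx&\rightarrow12\xi\bar\xi^2\big[1+5\epsilon\xi(1-2\xi)\big]d\xi.\label{trunc}
\end{align}
Only these two functions enter for $\Xi^-$. Table \ref{table1} shows that the full results exceed the truncated ones in magnitude by roughly $40$--$55\%$.

The reason can be read from the exact density
\begin{equation}
H_2\,|dx|=\frac{12Q^4s^2\,ds}{[(M^2+s+Q^2)^2-4M^2s]^{5/2}} .
\end{equation}
It has branch points at $M^2=(\sqrt s\pm iQ)^2$, so its mass expansion has the radius of convergence $s+Q^2$. For $Q^2<M^2$ the expansion diverges in part of the duality interval.

Equation (\ref{mu}) gives the magnetic moment in units of $e/2M$. It also applies to the nucleon and to $\Sigma^\pm$, with $e_s$ replaced by the charge of the repeated quark. From Ref.~\cite{RQCD}, $r=-0.074$, $-0.112$ and $-0.123$ for $N$, $\Sigma$ and $\Xi$, which leads to Table \ref{table2}. Five of the six moments lie within about $11\%$ of experiment, while $|\mu_{\Xi^-}|$ is too large by $45\%$. Both $\Xi$ values are closer to the data than those of Ref.~\cite{LH}, and no dipole mass is needed.

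We stress that Eq.~(\ref{mu}) is an exact limit of the sum rule and not a theorem of QCD. The neglected quark-gluon and long-distance terms are not parametrically suppressed at $Q^2=0$. The moments are therefore estimates, and we assign no error to them.

\section{The semileptonic decay $\Xi_c\rightarrow\Xi e^+\nu_e$}\label{sec3}

In the massless lepton limit the decay depends on two vector and two axial form factors. We write
\begin{equation}
\langle\Xi_c(P')|\bar c\gamma_\mu s|\Xi(P)\rangle=\bar u(P')\Big[f_1\gamma_\mu-i\frac{f_2}{M_c}\sigma_{\mu\nu}q^\nu+\frac{f_3}{M_c}q_\mu\Big]N(P),
\end{equation}
where $M_c=M_{\Xi_c}$. The coefficient of the transverse $\gamma_\mu$ is $f_\perp=f_1+(M_c+M)f_2/M_c$. For the axial current, $g_1$ and $g_\perp$ are the corresponding coefficients of $\gamma_\mu\gamma_5$.

\subsection{Light-cone sum rules for the weak form factors}

We interpolate $\Xi_c$ by $\eta_c=(l^TC\gamma_5s)c$, with $\langle0|\eta_c|\Xi_c\rangle=\lambda_cu$. Contracting the charm quark leaves the operator $(l^TC\gamma_5s)(0)\,s(y)$, which is of the same type as $S(y)$. It is therefore determined to all twists by one DA:
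\begin{equation}
\slashed z\langle0|(l^TC\gamma_5s)(0)\,s(z)|\Xi\rangle=\lambda_P\int_0^1dx\,e^{-ixP\cdot z}w(x)\,\slashed zN,\qquad\int_0^1w\,dx=1.
\end{equation}
A Fierz transformation gives $\lambda_P=M(\lambda_2-2\lambda_1)/8$, up to an irrelevant sign. At the lowest conformal order $w=12x\bar x^2$.

By Eq.~(\ref{sol}), the correlation function of $\eta_c$ with the vector current is
\begin{equation}
T_\mu=\frac{\lambda_P}2\Big\langle\phi\,\frac{(\slashed k'+m)\gamma_\mu\slashed k}{m^2-k'^2}\Big\rangle N,\qquad\phi(\bar x)=-\frac d{dx}\frac{w(x)}x,
\end{equation}
with $m=m_c$. For $K=A,B,C,D$ we define
\begin{equation}
\hat K=\int_{x_0}^1\frac{dx}xE_c\int_0^{\bar x}dt\,\phi(t)K[X],\qquad E_c=e^{(M_c^2-s(x))/M_B^2},\label{Khat}
\end{equation}
using Eqs.~(\ref{sx}) and (\ref{KX}).

We remove the negative-parity state of mass $M_*$ by the method of Ref.~\cite{KKMW}. At the $\Xi_c$ pole the residues of $A$ and $D$ are $\lambda_cf_1$ and $\lambda_cf_\perp$, and the four residues obey
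\[
C=(M_c-M)D,\qquad D=A+\tfrac12(M_c+M)B .
\]
At the negative-parity pole the same two relations hold with $M_c\rightarrow-M_*$. That pole therefore cancels in the sum rules
\begin{align}
f_\perp&=\frac{\lambda_P}{\lambda_c}\,\frac{\hat C+(M_*+M)\hat D}{M_c+M_*},\nonumber\\
f_1&=f_\perp-\frac{\lambda_P}{\lambda_c}\,\frac{M_c+M}{M_c+M_*}\Big[\hat D-\hat A+\frac{M_*-M}2\hat B\Big].\label{weak}
\end{align}
Because $(\slashed k'+m)\gamma_\mu\gamma_5=\gamma_5(\slashed k'-m)\gamma_\mu$, and likewise for $\slashed P'+M_c$, the sum rules for $g_\perp$ and $g_1$ follow by reversing the signs of $m$, $M_c$ and $M_*$.

Equations (\ref{Khat}) and (\ref{weak}) hold for any $w$ and for $q^2\le0$. They continue analytically to positive $q^2$ as long as $R>0$ for all $x\le1$. This requires $m^2-q^2>M\sqrt{q^2}$, or $q^2<0.6\;\mbox{GeV}^2$.

At $q^2=0$ the result is particularly simple. There
\[
s(x)=M^2+\frac{m^2}x,\qquad\alpha=x,\qquad\kappa^2=x(\bar x-t),\qquad\beta=\frac{x^2-\kappa^2}{m^2}.
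\]
With $\tilde w(x)=x\int_x^1dx'\,w(x')/x'$, we obtain
\begin{align}
\hat A&=\int_{x_0}^1dx\,E_c\,w,&\hat B&=\frac2{m^2}\int_{x_0}^1dx\,E_c\,(xw-2\tilde w),\nonumber\\
\hat C&=\int_{x_0}^1\frac{dx}xE_c\,(mw-\tilde w),&\hat D&=\int_{x_0}^1\frac{dx}xE_c\Big[w+\frac{xw-\tilde w}m\Big].\label{q0}
\end{align}
These four integrals contain the whole tower of twists.

\subsection{Numerical analysis}

We take $m=1.273\;\mbox{GeV}$, $M_c=2.469\;\mbox{GeV}$ and $M_*=2.793\;\mbox{GeV}$ \cite{PDG}, together with $M_B^2=8\;\mbox{GeV}^2$, $w=12x\bar x^2$ and $\tilde w=4x\bar x^3$. For $s_0=9\;\mbox{GeV}^2$, Eq.~(\ref{q0}) gives, in units $M=1$,
\begin{equation}
(\hat A,\hat B,\hat C,\hat D)=\begin{cases}(0.843,\ 0.293,\ 1.484,\ 2.409)&\mbox{vector current},\\(0.843,\ 0.293,\ -2.191,\ 1.395)&\mbox{axial current}.\end{cases}
\end{equation}
The form factors are shown in Table \ref{table3}. Their ratios do not involve $\lambda_P$ or $\lambda_c$ and depend only weakly on $s_0$. The ratios $f_\perp/f_1$, $g_\perp/g_1$ and $f_1/g_1$ differ from the lattice values \cite{FM} by about $18\%$, $1\%$ and $8\%$. For comparison, Ref.~\cite{LH} found $|f_1/g_1|=1.45$.

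The normalization is less well controlled. With $\lambda_P=0.033\;\mbox{GeV}^3$ we have $\lambda_cf_1(0)\simeq0.034\;\mbox{GeV}^3$ and $\lambda_cg_1(0)\simeq0.031\;\mbox{GeV}^3$. The spectrum at maximal recoil,
\begin{equation}
\frac{d\Gamma}{dq^2}\Big|_{q^2=0}=\frac{G_F^2|V_{cs}|^2(M_c^2-M^2)^3}{192\pi^3M_c^3}\big[f_1^2(0)+g_1^2(0)\big],
\end{equation}
then equals the lattice value for $\lambda_c\simeq0.048\;\mbox{GeV}^3$. Leading-order two-point sum rules give about $0.03\;\mbox{GeV}^3$ \cite{Wang}, which would overshoot it. Lattice determinations of charmed baryon couplings have errors of $8$--$16\%$ \cite{lamc}, and these errors double in the rate. Radiative corrections are also missing here. The sum rule therefore cannot match the $3\%$ precision of Ref.~\cite{FM}, and we quote no new total width.

To summarize, we have summed the tree-level three-quark light-cone expansion to all twists for both processes. The results, Eqs.~(\ref{main}) and (\ref{weak}), are exact in the $\Xi$ mass and hold for arbitrary DAs. For $\Xi^-$, the terms beyond the best earlier truncation change the form factors by roughly $40$--$55\%$ between $1$ and $4\;\mbox{GeV}^2$. The summed electromagnetic sum rules reproduce the charge exactly and give the closed expression (\ref{mu}) for the magnetic moments. Radiative corrections, quark-gluon operators and explicit strange quark mass terms are not included, and quark-hadron duality remains an assumption.

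\begin{thebibliography}{99}
\bibitem{LH} Y.-L. Liu and M.-Q. Huang, arXiv:1102.4245.
\bibitem{Aliev} T. M. Aliev, K. Azizi and M. Savci, arXiv:1303.6798; T. M. Aliev, S. Bilmis and M. Savci, arXiv:2108.01378.
\bibitem{ABO} I. V. Anikin, V. M. Braun and N. Offen, Phys. Rev. D {\bf 88}, 114021 (2013).
\bibitem{BLW} V. M. Braun, A. Lenz, N. Mahnke and E. Stein, Phys. Rev. D {\bf 65}, 074011 (2002); V. M. Braun, A. Lenz and M. Wittmann, Phys. Rev. D {\bf 73}, 094019 (2006).
\bibitem{BMR} V. M. Braun, A. N. Manashov and J. Rohrwild, Nucl. Phys. B {\bf 807}, 89 (2009); I. V. Anikin and A. N. Manashov, arXiv:1311.3584.
\bibitem{KKMW} A. Khodjamirian, Ch. Klein, Th. Mannel and Y.-M. Wang, JHEP {\bf 09}, 106 (2011).
\bibitem{Nachtmann} O. Nachtmann, Nucl. Phys. B {\bf 63}, 237 (1973).
\bibitem{onshell} H. Kawamura, J. Kodaira, C.-F. Qiao and K. Tanaka, Phys. Lett. B {\bf 523}, 111 (2001); G. Bell, T. Feldmann, Y.-M. Wang and M. W. Y. Yip, JHEP {\bf 11}, 191 (2013).
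\bibitem{kin} V. M. Braun, Y. Ji and A. N. Manashov, arXiv:2011.04533; Y.-J. Shi and J. Zeng, arXiv:2608.29042.
\bibitem{PDG} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{FM} C. Farrell and S. Meinel, arXiv:2504.07302.
\bibitem{BFMS} V. M. Braun, R. J. Fries, N. Mahnke and E. Stein, Nucl. Phys. B {\bf 589}, 381 (2000).
\bibitem{NR} V. A. Nesterenko and A. V. Radyushkin, Phys. Lett. B {\bf 128}, 439 (1983).
\bibitem{IS} B. L. Ioffe and A. V. Smilga, Nucl. Phys. B {\bf 232}, 109 (1984).
\bibitem{RQCD} G. S. Bali {\it et al.}, arXiv:2411.19091, Table IV.
\bibitem{Wang} Z.-G. Wang, Eur. Phys. J. C {\bf 68}, 479 (2010).
\bibitem{lamc} {\it Lattice QCD calculation of charmed baryon decay constants at continuum limit and physical mass}, arXiv:2512.20372.
\end{thebibliography}

\begin{table}[h]
\caption{The integrals $I_n$ and the electromagnetic form factors from Eq.~(\ref{closed}). The last two rows use the first-order truncation (\ref{trunc}).}\label{table1}
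\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$Q^2\;(\mbox{GeV}^2)$&$1$&$2$&$4$\\\hline
$I_1$&$0.814$&$0.393$&$0.149$\\
$I_2$&$0.386$&$0.218$&$0.0966$\\
$I_3$&$0.124$&$0.0468$&$0.0128$\\
$I_4$&$0.273$&$0.123$&$0.0400$\\\hline
$F_1(\Xi^0)$&$-0.062$&$-0.045$&$-0.024$\\
$G_M(\Xi^0)$&$-0.35$&$-0.16$&$-0.058$\\
$F_1(\Xi^-)$&$-0.22$&$-0.11$&$-0.044$\\
$G_M(\Xi^-)$&$-0.27$&$-0.13$&$-0.050$\\\hline
$F_1(\Xi^-)$, truncated&$-0.16$&$-0.072$&$-0.030$\\
$G_M(\Xi^-)$, truncated&$-0.19$&$-0.084$&$-0.034$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[h]
\caption{Magnetic moments in nuclear magnetons.}\label{table2}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
&$\Xi^0$&$\Xi^-$&$p$&$n$&$\Sigma^+$&$\Sigma^-$\\\hline
Ref.~\cite{LH}&$-1.75(21)$&$-1.01(11)$&&&&\\
Eq.~(\ref{mu})&$-1.39$&$-0.95$&$3.04$&$-1.70$&$2.54$&$-1.04$\\
Experiment \cite{PDG}&$-1.250$&$-0.651$&$2.793$&$-1.913$&$2.458$&$-1.160$\\\hline
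\end{tabular}
\end{center}
\end{table}

\begin{table}[h]
\caption{The $\Xi_c\rightarrow\Xi$ form factors at $q^2=0$. The lattice row uses the central values in Table VIII of Ref.~\cite{FM}, with $f_+(0)=f_1(0)$ and $g_+(0)=g_1(0)$.}\label{table3}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
&$\lambda_cf_1/\lambda_P$&$\lambda_cg_1/\lambda_P$&$f_\perp/f_1$&$g_\perp/g_1$&$f_1/g_1$\\\hline
$s_0=8\;\mbox{GeV}^2$&$0.92$&$0.85$&$2.25$&$0.98$&$1.09$\\
$s_0=9\;\mbox{GeV}^2$&$1.01$&$0.92$&$2.23$&$1.02$&$1.10$\\
$s_0=10\;\mbox{GeV}^2$&$1.07$&$0.97$&$2.23$&$1.05$&$1.10$\\\hline
Lattice&&&$1.90$&$1.01$&$1.19$\\\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
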